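\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\cH{\mathcal{H}}
\def\cX{\mathcal{X}}
\def\cG{\mathcal{G}}
\def\fS{\mathfrak{S}}
\def\sD{\mathsf{D}}
\def\ii{\mathrm{i}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Characterization of Asymptotically Optimal Prediction in Geostatistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kriging and cokriging are almost always computed from a covariance function that is not the true one. Several conditions are known to make this harmless under fixed domain asymptotics. We find the condition that is also necessary when a field is observed and predicted at points. We work with elliptic covariance models, a class of multivariate and possibly nonstationary models of finite smoothness, in any dimension. Such a model has a local spectrum, which describes its high frequencies near each point. For a univariate field we prove the following. Along \emph{every} sequence of designs that becomes dense, however irregular, and at almost every point, misspecified kriging is asymptotically optimal if and only if the two local spectra are proportional at that point. For a multivariate field the factor of proportionality becomes a matrix, whose zero entries are dictated by the way the variables are sampled. Either optimality holds uniformly over designs and linear functionals, or a fixed fraction of efficiency is lost on a set of fixed volume.

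We then identify exactly which parameters of the multivariate Mat\'ern and Generalized Wendland models matter to cokriging. We also determine when, and by how much at most, cokriging outperforms kriging.

\noindent{\bf Keywords:} Cokriging, Fixed Domain Asymptotics, Generalized Wendland, Mat\'ern, Misspecification, Nonstationarity, Scattered Data
\end{abstract}

\section{Introduction}

\subsection{Context}

Let $Z=(Z_1,\dots,Z_p)^\top$ be a centered random field on a bounded open set $D\subset\R^d$. Each component is observed at finitely many sites. The field is then predicted at a point $x$ by the linear predictor that would be best under some working covariance function. Stein \cite{S88} proved that the mean squared error of this predictor is asymptotically the smallest possible, as the sites fill $D$, if the true and working Gaussian measures are equivalent. Bachoc, Porcu, Bevilacqua, Furrer and Faouzi \cite{BPBFF} obtained conditions for equivalence of multivariate fields. Their aim was the first two of three problems posed by Zhang and Cai \cite{ZC}:

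\smallskip
\noindent{\bf A.} When do two covariance functions predict equally well in the limit?\\
{\bf B.} Which covariance parameters must be correct?\\
{\bf C.} When, and by how much, does cokriging improve on kriging?
\smallskip

A sufficient condition can show that a parameter is irrelevant, but not that it matters. A full answer therefore requires a converse to Stein's theorem, and this paper provides one. Suppose that $p=1$ and that, near $x$, the true and working models have spectra $F^{(0)}(x,\omega)$ and $F^{(1)}(x,\omega)$ at high frequencies $\omega$. We prove that for every sequence of designs that becomes dense, and for almost every $x$,
\[
\text{prediction at $x$ is asymptotically optimal}\iff \frac{F^{(0)}(x,\omega)}{F^{(1)}(x,\omega)}\ \text{ does not depend on }\omega .
\]
The right side does not involve the design. Thus no arrangement of the sites can compensate for a wrong smoothness or a wrong anisotropy. Errors in the variance and the range, even spatially varying ones, cost nothing in the limit.

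\subsection{Literature Review}

\subsubsection*{Misspecified Kriging under Infill Asymptotics}

Stein \cite{S90} made his theorem uniform over all linear functionals. For stationary fields he showed that equivalence can be replaced by convergence of the ratio of the spectral densities, under a mild condition on the true density \cite{S93}. Parametric versions are in \cite{Z04} for the Mat\'ern class and in \cite{BFFP} for the Generalized Wendland class.

The closest earlier work is that of Kirchner and Bolin \cite{KB}. For very general covariances they characterize optimality that holds for all predictands and for all consistent sequences of observed \emph{linear functionals}. Their condition is that the working covariance be a constant multiple of the true one up to a relatively compact perturbation. It is made explicit for Whittle--Mat\'ern fields in \cite{BK}. Since arbitrary functionals may be observed, its necessity does not carry over to point data. Our results show that it is in fact not necessary there.

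For point data, the loss caused by a wrong spectrum has been computed on lattices by Fourier methods; see \cite{S99b} and \cite[Chapter 3]{S99}. For scattered sites, \cite{TW} studies the order of the error, which can be optimal even when the smoothness is wrong, and \cite{Ri} studies the estimation of the prediction variance. We know of no earlier necessary and sufficient condition for prediction from point data, nor of a necessary condition that holds for each individual scattered design.

\subsubsection*{Multivariate Covariance Functions and Cokriging}

The multivariate Mat\'ern and Wendland models come from \cite{GKS} and \cite{DPB}. For their bivariate versions with a common smoothness and $d\le3$, \cite{BPBFF} proves asymptotic optimality when three microergodic parameters are correct. It is classical that cokriging equals kriging for collocated data when the cross covariances are proportional to the primary covariance \cite{W}; see also \cite{LW}. Zhang and Cai \cite{ZC} computed the gain of cokriging for an exponential model on nested grids in $d=1$. Finite sample bounds for separable models are given in \cite{CFW}.

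\subsubsection*{Methods}

Several of our ingredients have a history. Agreement of two linear predictors is an invariant subspace property, as in \cite{Kr,Cl}. Prediction errors are combined with compactness as in \cite{S93,KB}. Describing covariances by symbols and rescaling them follows the theory of elliptic and tangent fields \cite{BJR,Fa}. We select a scale by the doubling argument of \cite{HV}, and our locality lemma is in the spirit of Peetre's theorem \cite{Pe}.

\subsection{Outline}

The main difficulty is that an arbitrary design has no tractable limit. We magnify the design around a well chosen hole and take weak limits of the two prediction operators, without ever identifying them. If the predictors agree, the quotient of the two local spectra must map measures on the limiting design to distributions supported on that design. This forces the quotient to be a differential operator, and then a constant.

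Section~\ref{sec2} fixes notation and introduces the models. Section~\ref{sec3} states the general results, which answer Problem A. Sections~\ref{sec4} and~\ref{sec5} answer Problems B and C. All proofs are in the Appendix.

\section{Background and Notation}\label{sec2}

\subsection{Covariance Functions and Function Spaces}

We write $\B(z,r)$ for an open ball, $|O|$ for the volume of a set $O$, and $M^*$ for the conjugate transpose of a matrix $M$. The Fourier transform is $\hat\phi(\omega)=\int e^{-\ii\omega^\top y}\phi(\mathrm{d}y)$. Given $\nu_1,\dots,\nu_p>0$, put $s_i=\nu_i+d/2$. Let $\cH$ be the space of real vector valued distributions $\phi=(\phi_1,\dots,\phi_p)^\top$ on $\R^d$ with
\[
\|\phi\|_{\cH}^2=\sum_{i}\int|\hat\phi_i(\omega)|^2(1+|\omega|^2)^{-s_i}\dd\omega<\infty .
\]
Let $\delta^i_x$ be the unit mass at $x$ in component $i$. It depends continuously on $x$ in $\cH$. Let $\cX$ be the closed span of the $\delta_x^i$ with $x\in\bar D$. This space contains all finite measures on $\bar D$.

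Let $R_{ij}(x,y)=\Cov(Z_i(x),Z_j(y))$ for $x,y\in\bar D$. For finite combinations of point masses, define $Z(\phi)$ by linearity from $Z(\delta^i_x)=Z_i(x)$, and put $(\phi,\psi)=\Cov(Z(\phi),Z(\psi))$. Any matrix kernel $E$ defines a bilinear form $E(\phi,\psi)$ in the same way. We call the kernel \emph{compact} if this form extends to $\cX$ and is represented by a compact operator. Then $E(\phi_n,\psi_n)\to0$ whenever both sequences are bounded and one of them tends weakly to zero.

Fix a smooth even function $\chi:\R^d\to[0,1]$ that vanishes near $0$ and equals $1$ for $|\omega|\ge1$.

\begin{condition}[Elliptic model]\label{c1}
There are $\nu_1,\dots,\nu_p>0$ and a $p\times p$ matrix function $F(x,\omega)$, defined for $x$ in a neighborhood of $\bar D$ and $\omega\neq0$, with the following properties.
\begin{enumerate}
\item[(i)] $F$ is $C^\infty$, Hermitian and positive definite, $F(x,-\omega)=\overline{F(x,\omega)}$, and $F_{ij}(x,t\omega)=t^{-s_i-s_j}F_{ij}(x,\omega)$ for $t>0$.
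\item[(ii)] $\Var Z(\phi)$ lies between two positive constant multiples of $\|\phi\|_\cH^2$.
\item[(iii)] The kernel $E(x,y)=R(x,y)-\int e^{\ii\omega^\top(x-y)}\chi(\omega)F(x,\omega)\dd\omega$ is compact.
\end{enumerate}
\end{condition}

We call $\nu_i$ the \emph{smoothness} of $Z_i$ and $F$ the \emph{local spectrum}. By (ii), $Z(\phi)$ and $(\phi,\psi)$ extend to $\cX$, which represents all linear functionals of the field with finite variance. Part (iii) says that the remainder is negligible at high frequencies, and it requires no rate. Only second moments are used, so the field need not be Gaussian.

\subsection{Mat\'ern, Generalized Wendland and Nonstationary Models}\label{sec22}

For a stationary model, Condition~\ref{c1} concerns only the tail of the spectrum.

\begin{proposition}\label{p1}
Let $R(x,y)=\int e^{\ii\omega^\top(x-y)}f(\omega)\dd\omega$ be a real covariance function with matrix spectral density $f$. Suppose that $F(\omega)$ satisfies (i) and that $|\omega|^{s_i+s_j}\{f_{ij}(\omega)-F_{ij}(\omega)\}\to0$ as $|\omega|\to\infty$, for all $i,j$. Then Condition~\ref{c1} holds with local spectrum $F$.
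\end{proposition}

This covers the first two families below, with parameters for which they are valid. In both of them
\begin{equation}\label{power}
F_{ij}(\omega)=C_{ij}|\omega|^{-s_i-s_j},
\end{equation}
and we assume that the real matrix $C$ is positive definite.

\smallskip\noindent
{\bf 1. The multivariate Mat\'ern model.} Here $R_{ij}(x,y)=\rho_{ij}\sigma_i\sigma_j\mathcal{M}_{\nu_{ij},\alpha_{ij}}(|x-y|)$, with $\rho_{ii}=1$, $\nu_{ii}=\nu_i$ and $2\nu_{ij}\ge\nu_i+\nu_j$. The correlation $\mathcal M_{\nu,\alpha}$ has spectral density $c_\nu\alpha^d(1+\alpha^2|\omega|^2)^{-\nu-d/2}$, where $c_\nu=\Gamma(\nu+d/2)/\{\pi^{d/2}\Gamma(\nu)\}$. Hence
\[
C_{ij}=c_{\nu_{ij}}\rho_{ij}\sigma_i\sigma_j\alpha_{ij}^{-2\nu_{ij}}\ \text{ if }2\nu_{ij}=\nu_i+\nu_j,\qquad C_{ij}=0\ \text{ otherwise}.
\]

\noindent
{\bf 2. The multivariate Generalized Wendland model.} Here $R_{ij}(x,y)=\rho_{ij}\sigma_i\sigma_j\mathcal{W}_{\mu,\kappa,\beta_{ij}}(|x-y|)$, with $\mathcal W$ as in \cite{BPBFF}, $\kappa\ge0$ and $\mu>\kappa+(d+1)/2$. By \cite[Theorems 1 and 2]{BFFP}, the spectral density of $\mathcal W_{\mu,\kappa,\beta}$ is asymptotic to $c\,\beta^{-2\kappa-1}|\omega|^{-2\kappa-1-d}$, where $c>0$ depends only on $d,\mu,\kappa$. Hence $\nu_i=\kappa+1/2$ and $C_{ij}=c\,\rho_{ij}\sigma_i\sigma_j\beta_{ij}^{-2\kappa-1}$.

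\smallskip\noindent
{\bf 3. Nonstationary Whittle--Mat\'ern fields} \cite{LRL}. Take a flat torus containing a neighborhood of $\bar D$, and on it smooth functions $\sigma,\tau>0$ and a smooth positive definite matrix function $G$. With $W$ a white noise and $s=\nu+d/2$, let
\[
Z=\sigma\,(\tau-\nabla\cdot G\nabla)^{-s/2}\,W .
\]
Real powers of this operator are classical elliptic pseudodifferential operators, whose principal symbols are the same powers of $\omega^\top G\omega$ \cite{Se}. They are isomorphisms of the corresponding Sobolev spaces, and terms of lower order give compact kernels. So Condition~\ref{c1} holds with
\begin{equation}\label{spde}
F(x,\omega)=(2\pi)^{-d}\sigma(x)^2\{\omega^\top G(x)\omega\}^{-s}.
\end{equation}

\subsection{Designs and Misspecified Cokriging}

A \emph{design} is a list $S=(S_1,\dots,S_p)$ of finite nonempty subsets of $\bar D$. The variable $Z_i$ is observed on $S_i$. The \emph{mesh} is $h(S)=\max_i\sup_{x\in D}\dist(x,S_i)$.

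A \emph{sampling pattern} is a reflexive and transitive relation $\preceq$ on $\{1,\dots,p\}$. A design \emph{follows} the pattern if $S_i\subset S_j$ whenever $i\preceq j$. Collocated designs correspond to the relation that always holds, and unrestricted designs to equality. Nested designs lie in between. We fix a pattern throughout.

The true covariance $R^{(0)}$ is $p$-variate. The working covariance $R^{(1)}$ describes the first $q\le p$ variables and ignores the others. Thus $q=p$ is misspecified cokriging, and $q=1$ is kriging of $Z_1$ alone. \emph{Both models are assumed to satisfy Condition~\ref{c1}}, possibly with different smoothness. An index $a=0,1$ marks the objects attached to each model. We put $Q=\{1,\dots,q\}$, and $F_{\bullet Q}$ denotes the first $q$ columns of $F$.

For $k\le q$, let $\widehat Z^{(a)}_k(x)$ be the best linear predictor of $Z_k(x)$ under model $a$, from the observations of the variables in that model. With $0/0=1$, the \emph{loss} at $x$ is
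\[
\ell(x;S)=\max_{k\le q}\frac{\Var_0\{\widehat Z^{(1)}_k(x)-Z_k(x)\}}{\Var_0\{\widehat Z^{(0)}_k(x)-Z_k(x)\}}-1 .
\]

Sufficiency will hold for all designs that follow the pattern. Necessity will hold for each of the following two classes $\fS$.
\begin{enumerate}
\item[(I)] \emph{All collocated designs}, with the collocated pattern. Here we assume that no difference $\nu_j^{(0)}-\nu_i^{(0)}$ with $j\le q$ is a positive integer. If both local spectra are even in $\omega$, only positive even integers need to be excluded.
\item[(II)] \emph{All $\theta$-regular designs}, for any pattern and a fixed $\theta>0$. These are the designs that follow the pattern and have the following property, with $h=h(S)$. For all $i\le p$ and $j\le q$, every ball of radius $h/\theta$ inside $D$ contains a site $y\in S_i$ such that $S_j\cap\B(y,\theta h)$ is contained in $\{y\}$ if $i\preceq j$, and is empty otherwise.
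\end{enumerate}
Class (I) puts no restriction on the sites. Its assumption on the models is void for univariate fields and for fields with a common smoothness. Class (II) puts no further restriction on the models. It says that the design has some isolated sites and has no approximate inclusions beyond those in the pattern. Unions of shifted lattices, completed by points of $\partial D$, give regular designs of arbitrarily small mesh for every pattern.

\section{General Results}\label{sec3}

Call a real $p\times q$ matrix $B$ \emph{admissible} if $B_{ik}=0$ unless both $i\preceq k$ and $\nu_i^{(0)}=\nu^{(0)}_k$.

\begin{condition}[At a point $x\in D$]\label{c2}
We have $\nu^{(1)}_k=\nu^{(0)}_k$ for all $k\le q$, and there is an admissible matrix $B=B(x)$ such that
\[
F^{(0)}_{\bullet Q}(x,\omega)=B\,F^{(1)}(x,\omega)\qquad\text{for all }\omega\ne0 .
\]
\end{condition}

For $p=q=1$ this says that the two local spectra are proportional at $x$. The conditions of \cite{S93,KB} correspond to the case in which $B$ is a multiple of the identity that does not depend on $x$. Our main result is the following.

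\begin{theorem}\label{t1}
Let $(S_n)$ be any sequence of designs in class (I), or in class (II), with $h(S_n)\to0$. Then, for almost every $x\in D$,
\[
\lim_{n\to\infty}\ell(x;S_n)=0\quad\text{if and only if}\quad\text{Condition~\ref{c2} holds at }x .
\]
\end{theorem}

The exceptional null set concerns only necessity. It cannot be avoided, since $x$ may be a design point. Both implications hold in stronger forms, and we begin with necessity.

\begin{theorem}\label{t2}
Let $\fS$ be class (I) or class (II), and suppose that Condition~\ref{c2} fails at $x_0\in D$. There are $\varepsilon>0$ and a ball $U\subset D$ centered at $x_0$ with the following property. For every ball $O\subset U$ there is $h_0>0$ such that
\[
\bigl|\{x\in O:\ell(x;S)>\varepsilon\}\bigr|\ge\varepsilon|O|\qquad\text{for all }S\in\fS\text{ with }h(S)\le h_0 .
\]
\end{theorem}

For sufficiency, suppose that $\nu^{(1)}_k=\nu^{(0)}_k$ for $k\le q$. We measure the failure of Condition~\ref{c2} by
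\begin{equation}\label{gamma}
\gamma(x)=\min_{B\ \mathrm{admissible}}\ \max_{|\omega|=1}\Bigl\|(F^{(0)})^{-1/2}\bigl(F^{(0)}_{\bullet Q}-BF^{(1)}\bigr)(F^{(0)}_{QQ})^{-1/2}\Bigr\| ,
\end{equation}
where the spectra are evaluated at $(x,\omega)$ and the norm is the operator norm. Clearly $\gamma(x)=0$ exactly when Condition~\ref{c2} holds at $x$.

\begin{theorem}\label{t3}
Suppose that $\nu^{(1)}_k=\nu^{(0)}_k$ for $k\le q$. Let $(S_n)$ be any designs that follow the pattern, with $h(S_n)\to0$.
\begin{enumerate}
\item[(i)] For every $x\in D$ we have $\gamma(x)<1$ and
\[
\limsup_{n\to\infty}\ \{1+\ell(x;S_n)\}\le\frac1{1-\gamma(x)^2}.
\]
\item[(ii)] Suppose that Condition~\ref{c2} holds at $x$. Let $V^{(a)}$ be the covariance matrix, under model $a$, of the errors $\widehat Z^{(1)}_k(x)-Z_k(x)$, $k\le q$. Then
\[
V^{(0)}_{ij}=\sum_{k\le q}B_{ik}(x)V^{(1)}_{kj}+o\Bigl(\sqrt{V^{(1)}_{ii}V^{(1)}_{jj}}\Bigr).
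\]
\item[(iii)] Suppose that Condition~\ref{c2} holds at every point of $D$. With $\widehat Z^{(a)}(\psi)$ the best linear predictor of $Z(\psi)$ under model $a$,
\[
\sup_{\psi\in\cX_1}\frac{\Var_0\{\widehat Z^{(1)}(\psi)-Z(\psi)\}}{\Var_0\{\widehat Z^{(0)}(\psi)-Z(\psi)\}}\longrightarrow1 .
\]
\end{enumerate}
\end{theorem}

Theorems~\ref{t2} and~\ref{t3} together give a dichotomy. If $\ell(\cdot\,;S_n)\to0$ in Lebesgue measure along \emph{one} dense sequence in $\fS$, then optimality is uniform over all linear functionals along \emph{every} dense sequence that follows the pattern.

For $p=q=1$, the bound in (i) equals $(M+m)^2/(4Mm)$, where $m$ and $M$ are the extreme values of $F^{(1)}(x,\cdot)/F^{(0)}(x,\cdot)$. This is Cleveland's bound \cite{Cl}, with local constants in place of global ones. Part (ii) then says that the true mean squared error is asymptotically $B(x)$ times the reported one. So at almost every point, both the prediction and its reported variance are asymptotically correct if and only if the two local spectra are equal.

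The scope of these results should be kept in mind. Observations are exact, the mean is known, and the smoothness is finite and constant in space. Necessity refers to efficient prediction of all $q$ variables of the working model. The integer differences excluded in class (I) are those for which $F^{(0)}_{\bullet Q}(F^{(1)})^{-1}$ could be a nonconstant polynomial. For such models we prove necessity only in class (II).

\section{The Parameters that Matter in Mat\'ern and Generalized Wendland Models}\label{sec4}

\begin{theorem}\label{t4}
Let $q=p$ and $d\ge1$. Let each of the two models be a multivariate Mat\'ern or Generalized Wendland model as in Section~\ref{sec22}. Consider the requirements
\begin{equation}\label{param}
\nu^{(1)}_i=\nu^{(0)}_i\ \text{ for all }i,\qquad \bigl\{C^{(0)}(C^{(1)})^{-1}\bigr\}_{ik}=0\ \text{ whenever }\nu_i\ne\nu_k\text{ or }i\not\preceq k .
\end{equation}
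If \eqref{param} holds, then so does the uniform optimality of Theorem~\ref{t3}(iii). Otherwise, along every sequence of designs in class (I) or (II) with mesh tending to zero, $\limsup_n\ell(x;S_n)>0$ for almost every $x$.
\end{theorem}

For $p=2$, the following table gives the complete list of quantities that must be correct.
\begin{center}
\begin{tabular}{lll}
\hline
Smoothness & Pattern & Must be correct, besides $\nu_1$ and $\nu_2$\\
\hline
$\nu_1=\nu_2$ & $S_1=S_2$ & nothing\\
$\nu_1=\nu_2$ & $S_1\subset S_2$ & $C_{12}/C_{22}$\\
$\nu_1=\nu_2$ & no inclusion & $C_{12}/C_{22}$ and $C_{12}/C_{11}$\\
$\nu_1\ne\nu_2$ & any & $C_{12}/C_{22}$ and $C_{12}/C_{11}$\\
\hline
\end{tabular}
\end{center}
The two ratios are the regression coefficients of one variable on the other at high frequencies. In the Mat\'ern model with all $\nu_{ij}=\nu$, for instance,
\[
\frac{C_{12}}{C_{22}}=\rho_{12}\,\frac{\sigma_1}{\sigma_2}\Bigl(\frac{\alpha_{22}}{\alpha_{12}}\Bigr)^{2\nu}.
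\]
By comparison, the sufficient condition of \cite{BPBFF} asks that all of $C_{11},C_{12},C_{22}$ be correct. It also needs $d\le3$ and, for the Wendland model, $\mu>\kappa+d+1/2$.

The general results apply equally to the nonstationary models \eqref{spde}. Along any dense sequence of designs and at almost every $x$, prediction is asymptotically optimal if and only if $\nu$ is correct and $G^{(1)}(x)$ is a scalar multiple of $G^{(0)}(x)$. The scalar may vary with $x$, and $\sigma$ and $\tau$ play no role. In particular, a stationary isotropic Mat\'ern model with the right smoothness is optimal for every locally isotropic field of this type. When arbitrary functionals may be observed, the corresponding condition in \cite{BK} requires the scalar to be constant.

\section{Cokriging versus Kriging}\label{sec5}

Now let $q=1$ and $R^{(1)}=R^{(0)}_{11}$, and write $F=F^{(0)}$. Then $1+\ell(x;S)$ is the ratio of the kriging and cokriging mean squared errors for $Z_1(x)$. The largest squared multiple coherence of $Z_1$ with the other variables at high frequencies is
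\[
\varrho(x)^2=\max_{|\omega|=1}\Bigl\{1-\frac1{F_{11}(x,\omega)\,(F(x,\omega)^{-1})_{11}}\Bigr\}.
\]

\begin{theorem}\label{t5}
Let $h(S_n)\to0$.
\begin{enumerate}
\item[(i)] Suppose that the designs are in class (I) or (II). At almost every $x$, cokriging has no asymptotic advantage over kriging if and only if, for each $i\ge2$, the ratio $F_{i1}(x,\omega)/F_{11}(x,\omega)$ does not depend on $\omega$ and is zero unless $i\preceq1$.
\item[(ii)] For arbitrary designs and every $x\in D$,
\[
\limsup_{n\to\infty}\ \{1+\ell(x;S_n)\}\le\frac{1}{1-\varrho(x)^2}.
\]
This bound is attained by separable bivariate models for suitable designs.
\end{enumerate}
\end{theorem}

Consider the bivariate Mat\'ern model. If $2\nu_{12}>\nu_1+\nu_2$, then $\varrho=0$, and the secondary variable is asymptotically useless however densely it is sampled. If $C_{12}\ne0$, cokriging has no advantage exactly when $\nu_1=\nu_2$ and $Z_2$ is observed only where $Z_1$ is. In particular, when $C_{12}\neq0$ and $\nu_1\ne\nu_2$, cokriging gains a fixed factor on a set of fixed volume even with collocated data.

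\appendix

\section{Proofs for Section \ref{sec3}}

\subsection{Mathematical Background for the Proofs}

A symbol of order $m$ is a smooth function $\sigma(y,\omega)$ on $\R^d\times\R^d$ with $|\partial_y^\alpha\partial_\omega^\beta\sigma|\le c_{\alpha\beta}(1+|\omega|)^{m-|\beta|}$ for all $\alpha,\beta$. The operator
\[
\Op(\sigma)\psi(y)=\int e^{\ii\omega^\top y}\sigma(y,\omega)\hat\psi(\omega)\dd\omega
\]
is bounded from the Sobolev space $H^t$ to $H^{t-m}$ for every real $t$ \cite[Theorem 18.1.13]{Ho}. Integration by parts gives
\begin{equation}\label{comm}
y_l\Op(\sigma)\psi-\Op(\sigma)(y_l\psi)=\ii\Op(\partial_{\omega_l}\sigma)\psi ,
\end{equation}
and the right side has order $m-1$.

Multiplication by a smooth function is bounded on $\cX$. By Rellich's theorem, a weakly null sequence in $\cX$ tends to zero in the norm of $\prod_iH^{-s_i-1}$.

Let $\eta$ be a smooth cutoff, equal to $1$ near $\bar D$ and compactly supported where $F(\cdot,\omega)$ is defined. Put $P=\Op(\eta\chi F)$. Then $P$ maps $\cH$ boundedly into its dual $\prod_iH^{s_i}$. With $\langle\cdot,\cdot\rangle$ the duality pairing,
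\begin{equation}\label{form}
(\phi,\psi)=\langle\phi,P\psi\rangle+E(\phi,\psi),\qquad\phi,\psi\in\cX .
\end{equation}

Let $\cX(S)$ be the span of the $\delta^i_y$ with $y\in S_i$. Let $\Pi$ be the projection onto $\cX(S)$ that is orthogonal for $(\cdot,\cdot)$. The best linear predictor of $Z(\psi)$ is $Z(\Pi\psi)$. We write $\|\cdot\|_a$ for the norm of $(\cdot,\cdot)_a$, and we extend vectors with $q$ components by zeros. Since $\cX_1(S)\subset\cX_0(S)$,
\begin{equation}\label{pyth}
\|\psi-\Pi^1\psi\|_0^2=\|\psi-\Pi^0\psi\|_0^2+\|\Pi^0\psi-\Pi^1\psi\|_0^2 .
\end{equation}

\subsection{Proof of Theorem \ref{t3}}

Fix $x\in D$ and put $f_l(y)=y_l-x_l$ for $l=1,\dots,d$. A sequence $(\lambda_n)$ in $\cX$ \emph{concentrates at $x$} if it is weakly null and $\|f_l\lambda_n\|_\cH\to0$ for every $l$.

\begin{lemma}\label{l1}
Consider one elliptic model.
\begin{enumerate}
\item[(a)] Let $h(S_n)\to0$, and let $(e_n)$ be bounded with $e_n$ orthogonal to $\cX(S_n)$. Then $(e_n)$ is weakly null. If also $e_n\in\cX(S_n)+\mathrm{span}\{\delta_x^1,\dots,\delta_x^p\}$, then $(e_n)$ concentrates at $x$.
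\item[(b)] If $(\lambda_n)$ concentrates at $x$ and $(\phi_n)$ is bounded in $\cX$, then
\[
(\phi_n,\lambda_n)=\int\chi(\omega)\,\hat\phi_n(\omega)^*F(x,\omega)\hat\lambda_n(\omega)\dd\omega+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y\in\bar D$, choose sites $y_n\to y$ of component $i$. Then $(e_n,\delta^i_y)=(e_n,\delta^i_y-\delta^i_{y_n})\to0$. The point masses span a dense subspace, so $(e_n)$ is weakly null.

Under the additional assumption, $f_l^2e_n\in\cX(S_n)$ because $f_l(x)=0$. Hence $(f_l^2e_n,e_n)=0$, and \eqref{form} gives
\[
(f_le_n,f_le_n)=\langle f_le_n,\,P(f_le_n)-f_lPe_n\rangle+E(f_le_n,f_le_n)-E(f_l^2e_n,e_n).
\]
The first term tends to zero by \eqref{comm} and Rellich's theorem. The other two tend to zero by compactness.

(b) Write $\eta(y)F(y,\omega)-F(x,\omega)=\sum_lf_l(y)\Theta_l(y,\omega)$, where
\[
\Theta_l(y,\omega)=\int_0^1\partial_l(\eta F)(x+t(y-x),\omega)\dd t .
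\]
The entries of $\chi\Theta_l$ are symbols of the same orders as those of $\eta\chi F$. By \eqref{comm},
\[
f_l\Op(\chi\Theta_l)\lambda_n=\Op(\chi\Theta_l)(f_l\lambda_n)+\ii\Op\bigl(\partial_{\omega_l}(\chi\Theta_l)\bigr)\lambda_n ,
\]
and both terms tend to zero in the dual of $\cH$. Finally, $E(\phi_n,\lambda_n)\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t3}}]
The smoothness parameters agree, so $\cX_1$ is a closed subspace of $\cX_0$ and the two norms are equivalent on it. An admissible $B$ mixes only components of equal smoothness, so $\phi\mapsto B^\top\phi$ is bounded from $\cX_0$ to $\cX_1$. Since the designs follow the pattern,
\begin{equation}\label{inv}
B^\top\cX_0(S_n)\subset\cX_1(S_n).
\end{equation}

(i) Take $B=t(I_q,0)^\top$. The matrix $X$ inside the norm in \eqref{gamma} then satisfies
\[
X^*X=I_q-2t(F_{QQ}^{(0)})^{-1/2}F^{(1)}(F_{QQ}^{(0)})^{-1/2}+O(t^2)
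\]
uniformly on the unit sphere. A small $t>0$ gives $\gamma(x)<1$.

Now let $B$ attain the minimum in \eqref{gamma}. By homogeneity and admissibility, for all $\omega\ne0$ and all complex vectors $u,v$,
\begin{equation}\label{cs}
\bigl|u^*(F^{(0)}_{\bullet Q}-BF^{(1)})v\bigr|\le\gamma(x)\,(u^*F^{(0)}u)^{1/2}(v^*F^{(0)}_{QQ}v)^{1/2}.
\end{equation}
Fix $k\le q$. We may assume that $x$ is not a site of component $k$. Let $e_n$ be the working error $\delta^k_x-\Pi_n^1\delta^k_x$, normalized by $\|e_n\|_0=1$, and put $w_n=\Pi_n^0e_n$. The optimal error, with the same normalization, is $e_n-w_n$. So the ratio of mean squared errors is $1/(1-\|w_n\|_0^2)$.

Apply Lemma~\ref{l1}(a) to each model. Both $e_n$ and $e_n-w_n$ concentrate at $x$, and hence so does $w_n$. By \eqref{inv}, $(B^\top w_n,e_n)_1=0$. Lemma~\ref{l1}(b) therefore gives
\[
\|w_n\|_0^2=(w_n,e_n)_0-(B^\top w_n,e_n)_1=\int\chi\,\hat w_n^*\bigl(F^{(0)}_{\bullet Q}-BF^{(1)}\bigr)\hat e_n\dd\omega+o(1),
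\]
with the spectra frozen at $x$. By \eqref{cs}, the Cauchy--Schwarz inequality and Lemma~\ref{l1}(b) again, the right side is at most $\gamma(x)\|w_n\|_0+o(1)$. Thus $\limsup\|w_n\|_0\le\gamma(x)$.

(ii) Let $e^k=\delta_x^k-\Pi_n^1\delta^k_x$. Lemma~\ref{l1} and Condition~\ref{c2} give
\[
(e^i,e^j)_0=(B^\top e^i,e^j)_1+o(\|e^i\|_1\|e^j\|_1).
\]
By \eqref{inv}, $B^\top e^i-\sum_kB_{ik}e^k$ lies in $\cX_1(S_n)$, which is orthogonal to $e^j$ under the working model. The claim follows.

(iii) For any fixed $\omega_0\ne0$ we have $B(y)=F^{(0)}_{\bullet Q}(y,\omega_0)F^{(1)}(y,\omega_0)^{-1}$. So $B$ is the restriction of a smooth function with admissible values, and \eqref{inv} holds for multiplication by $B(\cdot)^\top$. On $\bar D\times\bar D$,
\[
R^{(0)}_{\bullet Q}(y,y')-B(y)R^{(1)}(y,y')=E^{(0)}_{\bullet Q}(y,y')-B(y)E^{(1)}(y,y').
\]
Hence $E'(\phi,\psi)=(\phi,\psi)_0-(B^\top\phi,\psi)_1$ is a compact form on $\cX_0\times\cX_1$. Take any $\psi_n\in\cX_1\setminus\cX_1(S_n)$, and define $e_n,w_n$ from $\psi_n$ as in (i). By Lemma~\ref{l1}(a), $(e_n)$ is weakly null. Therefore $\|w_n\|_0^2=E'(w_n,e_n)\to0$. Since the $\psi_n$ are arbitrary, the convergence is uniform.
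\end{proof}

\subsection{Preliminary Lemmas for Theorem \ref{t2}}

Fix an integer $N\ge2s_i^{(a)}$ for all $i$ and $a$, and fix $x_0\in D$. For one model, let $\cG$ be the Hilbert space of those $\lambda\in\cH$ for which
\[
\|\lambda\|_\cG^2=\sum_i\int|\hat\lambda_i(\omega)|^2|\omega|^{-2s_i}\dd\omega<\infty .
\]
By homogeneity, $[\phi,\psi]=\int\hat\phi^*F(x_0,\omega)\hat\psi\dd\omega$ is an equivalent inner product on $\cG$. For a function $m$ of $\omega$, we write $m(\sD)\lambda$ for the distribution with Fourier transform $m\hat\lambda$.

An \emph{increment} is a finite signed measure with compact support that annihilates the polynomials of degree at most $N$, in each component. We say that increments $\phi_n$ \emph{converge} to $\phi$ if they are supported in a common ball, have bounded total variation, and converge weakly as measures. Then $|\hat\phi_n(\omega)|\le c\min(1,|\omega|^{N+1})$, so $\phi_n\to\phi$ in $\cG$ by dominated convergence.

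Increments with smooth densities are dense in $\cG$. Indeed, suppose that $\lambda$ is orthogonal to $(\nabla^2)^Nv$ for all $v\in C_c^\infty$. Then each $|\omega|^{2N-2s_i}\hat\lambda_i$ vanishes as a tempered distribution, so $\lambda=0$.

A finite set $Y$ is \emph{unisolvent} if interpolation on $Y$ by polynomials of degree at most $N$ is uniquely solvable. With $(p_u)_{u\in Y}$ its Lagrange polynomials, the \emph{elementary increment}
\[
\xi_{y,Y}=\delta_y-\sum_{u\in Y}p_u(y)\delta_u
\]
depends continuously on $(y,Y)$. Unisolvence is preserved by small perturbations, translations and dilations.

A set $\Gamma$ is \emph{relatively dense} if $\dist(\cdot,\Gamma)$ is bounded on $\R^d$. Then any finite set is a limit of subsets of $t\Gamma$ as $t\to0$, so $\Gamma$ contains unisolvent sets.

\begin{lemma}[Locality]\label{l2}
Let $m$ be smooth on $\R^d\setminus\{0\}$ and positively homogeneous of degree at least $-N$. Let $\Gamma$ be relatively dense and let $z\in\R^d$. Suppose that $m(\sD)\xi_{y,Y}$ vanishes near $z$ whenever $\{y\}\cup Y\subset\Gamma$. Then $m$ is a polynomial.
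\end{lemma}

\begin{proof}
Extend $m$ to a tempered distribution by
\[
\langle\tilde m,g\rangle=\int m(\omega)\{g(\omega)-1_{|\omega|\le1}\,g_N(\omega)\}\dd\omega,
\]
where $g_N$ is the Taylor polynomial of $g$ of degree $N$ at $0$. Let $k$ be the inverse Fourier transform of $\tilde m$. Since $\tilde m$ is the sum of a compactly supported distribution and a symbol, $k$ is smooth away from $0$. For an increment $\xi$, the transform $\hat\xi$ vanishes to order $N+1$ at $0$. Hence $\hat\xi\tilde m=\hat\xi m$, that is, $m(\sD)\xi=k*\xi$.

Fix a unisolvent set $Y$ not containing $0$, and a point $y\ne0$. Choose $y_t$ and $Y_t$ in $t(\Gamma-z)$ that converge to $y$ and $Y$ as $t\to0$. By translation invariance and homogeneity, $m(\sD)\xi_{y_t,Y_t}$ vanishes near $0$. Evaluating at $0$ and letting $t\to0$ gives
\[
k(-y)=\sum_{u\in Y}p_u(y)k(-u).
\]
So $k$ agrees with a single polynomial on $\R^d\setminus\{0\}$. It is therefore a polynomial plus a distribution supported at $0$. The same is then true of $\tilde m$, and $m$ is a polynomial.
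\end{proof}

Now let $z_n\to x_0$ and $r_n\to0$ with $0<r_n\le1$. Define the rescaling $T_n$ on $\cH$ by
\[
\widehat{(T_n\lambda)}_i(\omega)=r_n^{-\nu_i}e^{-\ii\omega^\top z_n}\hat\lambda_i(r_n\omega),\qquad\text{so that}\quad T_n\delta^i_y=r_n^{-\nu_i}\delta^i_{z_n+r_ny}.
\]
A change of variables gives
\begin{equation}\label{scale}
\|T_n\lambda\|_\cH^2=\sum_i\int|\hat\lambda_i|^2(r_n^2+|\omega|^2)^{-s_i}\dd\omega,\qquad\|\lambda\|_\cH\le\|T_n\lambda\|_\cH\le\|\lambda\|_\cG .
\end{equation}

\begin{lemma}[Rescaling]\label{l3}
Suppose that $(T_n\lambda_n)$ is bounded in $\cX$ and that $\lambda_n\to\lambda$ weakly in $\cH$. Then $\|\lambda\|_\cG\le\liminf\|T_n\lambda_n\|_\cH$. Moreover, $(T_n\lambda_n,T_n\psi)\to[\lambda,\psi]$ for every increment $\psi$.
\end{lemma}

\begin{proof}
For each fixed $r>0$, weak lower semicontinuity and \eqref{scale} give
\[
\sum_i\int|\hat\lambda_i|^2(r^2+|\omega|^2)^{-s_i}\dd\omega\le\liminf\|T_n\lambda_n\|^2_\cH .
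\]
Letting $r\to0$ proves the first claim.

Next we show that, for every $\psi\in\cG$, the sequence $(T_n\psi)$ is weakly null in $\cH$ and $\langle T_n\lambda_n,PT_n\psi\rangle\to[\lambda,\psi]$. By \eqref{scale} and density, we may assume that $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$. The Fourier support of $T_n\psi$ then escapes to infinity, so $(T_n\psi)$ is weakly null. For large $n$, $\chi=1$ on that support. Homogeneity of $F$ then gives $\langle T_n\lambda_n,PT_n\psi\rangle=\langle\lambda_n,u_n\rangle$, where
\[
u_n(y)=\int e^{\ii\omega^\top y}(\eta F)(z_n+r_ny,\omega)\hat\psi(\omega)\dd\omega .
\]
Integration by parts in $\omega$ shows that $(u_n)$ is bounded in the Schwartz space. It converges pointwise to $u(y)=\int e^{\ii\omega^\top y}F(x_0,\omega)\hat\psi(\omega)\dd\omega$, and hence in the Schwartz space. Thus $\langle\lambda_n,u_n\rangle\to\langle\lambda,u\rangle=[\lambda,\psi]$.

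If $\psi$ is an increment, then $T_n\psi\in\cX$ for large $n$, and $E(T_n\lambda_n,T_n\psi)\to0$. Now use \eqref{form}.
\end{proof}

\begin{lemma}[Limiting predictor]\label{l4}
Let $S_n$ be designs, with projections $\Pi_n$ and rescaled sites $\Gamma_i^n=(S_{n,i}-z_n)/r_n$. Suppose that $\dist(\cdot,\Gamma^n_i)\to\dist(\cdot,\Gamma_i)$ locally uniformly, for closed sets $\Gamma_i$. Put $J_n=T_n^{-1}\Pi_nT_n$. Along a subsequence, there is a bounded operator $J$ on $\cG$ with the following properties.
\begin{enumerate}
\item[(a)] $J_n\phi_n\to J\phi$ weakly in $\cH$ whenever increments $\phi_n$ converge to $\phi$.
\item[(b)] $J$ is self-adjoint for $[\cdot,\cdot]$.
\item[(c)] $J\xi=\xi$ if $\xi$ is an elementary increment in component $i$ with points in $\Gamma_i$.
\item[(d)] For every $\phi\in\cG$, $(J\phi)_j$ is supported in $\Gamma_j$. If an open set $O$ meets $\Gamma_j^n$ at most in a point $y_n$, and $y_n\to y\in O$, then $(J\phi)_j$ is a multiple of $\delta_y$ on $O$.
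\end{enumerate}
\end{lemma}

\begin{proof}
The projections $\Pi_n$ are uniformly bounded in the norm of $\cH$. So \eqref{scale} gives
\[
\|J_n\phi\|_\cH\le\|T_nJ_n\phi\|_\cH\le c\|\phi\|_\cG\qquad\text{whenever }T_n\phi\in\cX .
\]
Extract a subsequence along which $J_n\phi$ converges weakly for a countable dense set of increments $\phi$. The displayed bound and Lemma~\ref{l3} then give a bounded operator $J$ that satisfies (a).

For increments $\phi,\psi$ we have $(T_nJ_n\phi,T_n\psi)=(T_n\phi,T_nJ_n\psi)$. Lemma~\ref{l3} and density give (b).

In (c), $\xi$ is a limit of elementary increments $\xi_n$ with points in $\Gamma_i^n$. These satisfy $J_n\xi_n=\xi_n$, and (a) applies.

Finally, $(J_n\phi)_j$ is a measure on $\Gamma_j^n$. This gives (d) when $\phi$ is an increment. Both properties in (d) are preserved by limits of distributions, so they hold for all $\phi$.
\end{proof}

The last lemma is the step that makes it unnecessary to identify $J$. Let $I'\subset I$ be sets of components. Let $M(\omega)$ and $M'(\omega)$ be matrices indexed by $I$ and $I'$ that satisfy Condition~\ref{c1}(i), with smoothness parameters taken from either model. They define spaces $\cG,\cG'$ with inner products $[\cdot,\cdot]_M$ and $[\cdot,\cdot]_{M'}$.

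\begin{lemma}[Transfer]\label{l5}
Let $K$ and $K'$ be bounded self-adjoint operators on $\cG$ and $\cG'$. Suppose that $K\phi=K'\phi$ for all smooth increments $\phi$ with components in $I'$. Put $A=(M')^{-1}M_{I'\bullet}$. If $K\xi=\xi$ and $A(\sD)\xi\in\cG'$, then $A(\sD)\xi=K'A(\sD)\xi$.
\end{lemma}

\begin{proof}
By the definition of $A$, $[\lambda,A(\sD)\xi]_{M'}=[\lambda,\xi]_M$ for all $\lambda\in\cG\cap\cG'$. Apply this to $\lambda=\phi$ and to $\lambda=K\phi=K'\phi$. We get
\[
[\phi,A(\sD)\xi]_{M'}=[\phi,K\xi]_M=[K\phi,\xi]_M=[K'\phi,A(\sD)\xi]_{M'}=[\phi,K'A(\sD)\xi]_{M'} .
\]
The smooth increments are dense in $\cG'$.
\end{proof}

\subsection{Proofs of Theorems \ref{t2} and \ref{t1}}

Let $L$ be a positive integer, with $L\ge1/\theta$ in class (II). An \emph{$L$-window} of a design $S$ is a ball $\B(z,Lr)\subset D$ of the following kind.
\begin{itemize}
\item In class (I), $r=\dist(z,S_1)>0$ and $\dist(\cdot,S_1)\le2r$ on the ball.
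\item In class (II), $r=h(S)$.
\end{itemize}

\begin{proposition}\label{p2}
If Condition~\ref{c2} fails at $x_0$, there is an $L$ with $\B(x_0,1/L)\subset D$ and the following property. For every $S\in\fS$, every $L$-window $\B(z,Lr)\subset\B(x_0,1/L)$ contains a set of volume at least $r^d/L$ on which $\ell(\cdot\,;S)>1/L$.
\end{proposition}

\begin{proof}
Suppose not. For every large $n$ there are then a design $S_n\in\fS$ and an $n$-window $\B(z_n,nr_n)\subset\B(x_0,1/n)$ in which $\{\ell(\cdot\,;S_n)>1/n\}$ has volume less than $r_n^d/n$. In particular $z_n\to x_0$ and $r_n\to0$. We show that Condition~\ref{c2} holds at $x_0$. All spectra below are evaluated at $x_0$.

\smallskip
\emph{Step 1: the limiting design.} The functions $\dist(\cdot,\Gamma_i^n)$ are $1$-Lipschitz, and they are at most $2$ on $\B(0,n)$. Along a subsequence they converge locally uniformly to $\dist(\cdot,\Gamma_i)$, where each $\Gamma_i$ is closed and relatively dense.

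In class (I), $0\notin\Gamma_j$. In class (II), for each $i\le p$ and $j\le q$, take a rescaled site $y_n\in\Gamma_i^n\cap\B(0,1/\theta)$ as in the definition of regularity. We may assume that $y_n\to y_{ij}\in\Gamma_i$. Then
\begin{equation}\label{iso}
\B(y_{ij},\theta/2)\cap\Gamma_j^n\subset\{y_n\}\ \text{ if }i\preceq j,\qquad\B(y_{ij},\theta/2)\cap\Gamma_j^n=\emptyset\ \text{ otherwise},
\end{equation}
for large $n$. In both classes, therefore, $\Gamma_j\ne\R^d$ for every $j\le q$.

Apply Lemma~\ref{l4} to each model, with its own rescaling $T_n^a$. This gives operators $J^0$ and $J^1$. We write $J^a_{ik}$ for the block that maps component $k$ to component $i$.

\smallskip
\emph{Step 2: comparison of $J^0$ and $J^1$.} Put $g_k=\nu^{(1)}_k-\nu^{(0)}_k$ for $k\le q$. We claim that, for $k\le q$,
\begin{equation}\label{blocks}
\begin{aligned}
J^0_{ik}&=0&&\text{if }i>q\text{, or if }i\le q\text{ and }g_i<g_k,\\
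J^1_{ik}&=0&&\text{if }i\le q\text{ and }g_i>g_k,\\
J^0_{ik}&=J^1_{ik}\ \text{ on smooth increments}&&\text{if }i\le q\text{ and }g_i=g_k .
\end{aligned}
\end{equation}

Let $\phi$ be a smooth increment in component $k$, supported in a ball $O$. Choose $Y_n\subset\Gamma_k^n$ converging to a unisolvent subset of $\Gamma_k$. Place $\xi_{y,Y_n}$ in component $k$. Then $T_n^0\xi_{y,Y_n}$ is the error of a linear predictor of $T_n^0\delta_y^k$. By \eqref{scale},
\[
\|(I-\Pi_n^0)T_n^0\delta^k_y\|_0\le\|T_n^0\xi_{y,Y_n}\|_0\le c\qquad\text{for all }y\in O,
\]
where $c$ does not depend on $n$.

Let $\Omega_n=\{y\in O:\ell(z_n+r_ny;S_n)\le1/n\}$. Then $|O\setminus\Omega_n|<1/n$ for large $n$. By \eqref{pyth},
\[
\|(\Pi_n^0-\Pi_n^1)T_n^0\delta^k_y\|_0\le c/\sqrt n\qquad\text{for all }y\in\Omega_n .
\]
Let $\pi_n$ be the projection of $\phi$ in $L^2(\Omega_n)$ onto the polynomials of degree at most $N$. The Gram matrices of the monomials converge to their Gram matrix on $O$, and the moments of $1_{\Omega_n}\phi$ tend to zero. Hence $\pi_n\to0$. So the functions $\phi_n=1_{\Omega_n}(\phi-\pi_n)$ are increments that converge to $\phi$. Integrating the last bound against $\phi_n$ gives
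\[
\|(\Pi_n^0-\Pi_n^1)T_n^0\phi_n\|_0\to0 .
\]

On component $i\le q$ we have $T_n^0=r_n^{g_i}T_n^1$. Apply $(T_n^0)^{-1}$ and use \eqref{scale}. In the sense of distributions, this yields
\[
(J_n^0\phi_n)_i-r_n^{g_k-g_i}(J_n^1\phi_n)_i\to0\quad(i\le q),\qquad(J_n^0\phi_n)_i\to0\quad(i>q).
\]
Both $J^0_n\phi_n$ and $J_n^1\phi_n$ converge, by Lemma~\ref{l4}(a). Together with density, this proves \eqref{blocks}.

\smallskip
\emph{Step 3: the smoothness is correct.} Suppose that some $g_k$ takes a value $g\ne0$. Put
\[
I=\{i\le q:g_i=g\},\qquad U_0=\{i\le q:g_i>g\},\qquad U_1=\{i\le q:g_i<g\}.
\]
By \eqref{blocks}, $J^a$ leaves invariant the subspaces of $\cG_a$ with components in $U_a$ and in $I\cup U_a$. Being self-adjoint, it also leaves invariant the orthogonal complement of the first subspace in the second. This complement consists of the $\phi$ with
\[
\hat\phi_{U_a}=-(F^{(a)}_{U_aU_a})^{-1}F^{(a)}_{U_aI}\hat\phi_I .
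\]
The map $\phi\mapsto\phi_I$ identifies it isometrically with the space defined by the Schur complement
\[
M^a=F^{(a)}_{II}-F^{(a)}_{IU_a}(F^{(a)}_{U_aU_a})^{-1}F^{(a)}_{U_aI},
\]
where $M^a=F^{(a)}_{II}$ if $U_a$ is empty. Since $J^a_{IU_a}=0$, this map turns $J^a$ into the diagonal block $K^a=J^a_{II}$. Hence $K^a$ is self-adjoint for $[\cdot,\cdot]_{M^a}$. It inherits properties (c) and (d) of Lemma~\ref{l4}, and $K^0=K^1$ on smooth increments.

Let $a$ be the smoother of the two models on $I$ and let $b$ be the other, so that $\nu^{(a)}_i=\nu_i^{(b)}+|g|$ on $I$. Put $A=(M^b)^{-1}M^a$. The entry $A_{ji}$ is homogeneous of degree $\nu_j^{(b)}-\nu_i^{(b)}-2|g|\ge-N$.

Let $\xi$ be an elementary increment in a component $i\in I$, with points in $\Gamma_i$. By the choice of $N$,
\[
\|A(\sD)\xi\|_{\cG_b}^2\le c\int|\hat\xi|^2|\omega|^{-2s_i^{(b)}-4|g|}\dd\omega<\infty .
\]
Lemma~\ref{l5} gives $A(\sD)\xi=K^bA(\sD)\xi$. So $A_{ji}(\sD)\xi$ is supported in $\Gamma_j$, which is closed and is not all of $\R^d$. By Lemma~\ref{l2}, every $A_{ji}$ is a polynomial.

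But $A$ is a product of two positive definite matrices, so its trace is positive. This trace is homogeneous of negative degree $-2|g|$, and hence cannot be a polynomial. Therefore all $g_k$ vanish.

\smallskip
\emph{Step 4: the quotient is a polynomial.} Now \eqref{blocks} says that $J^0\phi=J^1\phi$ for all smooth increments with components in $Q$. Put $A=(F^{(1)})^{-1}F^{(0)}_{Q\bullet}$. Its entry $A_{ji}$ is homogeneous of degree $\nu_j^{(0)}-\nu_i^{(0)}$, so $A(\sD)$ maps $\cG_0$ into $\cG_1$.

Let $\xi$ be an elementary increment in any component $i\le p$, with points in $\Gamma_i$. Lemma~\ref{l5} gives
\begin{equation}\label{range}
A(\sD)\xi=J^1A(\sD)\xi .
\end{equation}
As in Step 3, Lemmas~\ref{l4}(d) and~\ref{l2} show that every $A_{ji}$ is a polynomial.

\smallskip
\emph{Step 5: the quotient is constant and admissible.} In class (I), the assumption on the smoothness excludes nonzero homogeneous polynomials of positive degree. If both spectra are even, then so is $A$, and odd degrees cannot occur anyway. So $A$ is constant.

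In class (II), fix $i\le p$ and $j\le q$, and let $y=y_{ij}$. Take $\xi=\xi_{y,Y}$ in component $i$, with $Y\subset\Gamma_i\setminus\{y\}$. Since $A_{ji}(\sD)$ is a differential operator, $A_{ji}(\sD)\xi=A_{ji}(\sD)\delta_y$ near $y$. By \eqref{range}, \eqref{iso} and Lemma~\ref{l4}(d), this distribution is a multiple of $\delta_y$ if $i\preceq j$, and is zero otherwise. So $A_{ji}$ is constant, and it vanishes unless $i\preceq j$.

In both classes $A$ is real, because $A(-\omega)=\overline{A(\omega)}$. By homogeneity, $A_{ji}=0$ unless $\nu^{(0)}_i=\nu^{(0)}_j$. Thus $B=A^\top$ is admissible and $F^{(0)}_{\bullet Q}=BF^{(1)}$. This is Condition~\ref{c2} at $x_0$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t2}}]
Take $L$ from Proposition~\ref{p2} and put $U=\B(x_0,1/L)$. Let $O\subset U$ be a ball, and let $O'$ be the concentric ball of half the radius. Suppose that $3Lh$ is less than the radius of $O'$, where $h=h(S)$. We claim that the $L$-windows contained in $O$ cover $O'$ up to a finite set. In class (II) this is immediate.

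In class (I), write $r(y)=\dist(y,S_1)$ and start from any $y_0\in O'\setminus S_1$. If $\B(y_l,Lr(y_l))$ is not a window, choose a point $y_{l+1}$ in it with $r(y_{l+1})>2r(y_l)$. By induction,
\[
|y_{l+1}-y_0|\le L\sum_{m\le l}r(y_m)\le2Lr(y_l)\le2Lh .
\]
So all these points and their balls lie in $O$. Since $r\le h$ on $D$, the process stops at the center $z$ of a window. The displayed inequality gives $|z-y_0|<Lr(z)$, so this window contains $y_0$. The claim follows.

By Vitali's covering lemma, some disjoint family of these windows has total volume at least $5^{-d}|O'|=10^{-d}|O|$. By Proposition~\ref{p2}, $\ell>1/L$ on a fraction at least $L^{-d-1}/|\B(0,1)|$ of each window. We may therefore take
\[
\varepsilon=\min\bigl\{1/L,\ 10^{-d}L^{-d-1}/|\B(0,1)|\bigr\}.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t1}}]
If Condition~\ref{c2} holds at $x$, then $\gamma(x)=0$, and Theorem~\ref{t3}(i) gives $\ell(x;S_n)\to0$.

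The set where Condition~\ref{c2} fails is covered by countably many of the balls $U$ of Theorem~\ref{t2}. Fix one of them, together with its $\varepsilon$. Let $\Lambda$ be the set of $x$ such that $\ell(x;S_n)>\varepsilon$ for infinitely many $n$. By the reverse Fatou inequality, $|\Lambda\cap O|\ge\varepsilon|O|$ for every ball $O\subset U$. By Lebesgue's density theorem, $U\setminus\Lambda$ is a null set.
\end{proof}

\section{Proofs for Sections \ref{sec2}, \ref{sec4} and \ref{sec5}}

\begin{proof}[{\bf Proof of Proposition \ref{p1}}]
We have $E(\phi,\psi)=\int\hat\phi^*(f-\chi F)\hat\psi\dd\omega$. The part of this integral over $|\omega|>t$ defines a form whose norm tends to zero as $t\to\infty$. The part over $|\omega|\le t$ is compact. Indeed, $f-\chi F$ is integrable, and $\phi\mapsto\hat\phi$ is a compact map from $\cX$ to the continuous functions on a closed ball. This proves (iii), and also the upper bound in (ii).

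Suppose that the lower bound fails, so that $\|\phi_n\|_\cH=1$ and $\Var Z(\phi_n)\to0$ for some sequence. Fix $t$ so large that $f(\omega)\ge c\,\mathrm{diag}\{(1+|\omega|^2)^{-s_i}\}$ for $|\omega|>t$, with $c>0$. The contribution of $|\omega|>t$ to $\|\phi_n\|^2_\cH$ then tends to zero. So any weak limit point $\phi$ has $\hat\phi=0$ outside a ball. Since $\phi$ has compact support, $\hat\phi$ is entire, and $\phi=0$. Hence $\hat\phi_n\to0$ uniformly on $|\omega|\le t$. This gives $\|\phi_n\|_\cH\to0$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t4}}]
Both models are elliptic by Proposition~\ref{p1}. If their smoothness parameters agree, \eqref{power} gives
\[
\bigl\{F^{(0)}(F^{(1)})^{-1}\bigr\}_{ik}=\bigl\{C^{(0)}(C^{(1)})^{-1}\bigr\}_{ik}\,|\omega|^{\nu_k-\nu_i}.
\]
So Condition~\ref{c2} holds everywhere if \eqref{param} holds, and nowhere otherwise. Now apply Theorems~\ref{t3} and~\ref{t1}. For $p=2$, the off-diagonal entries of $C^{(0)}(C^{(1)})^{-1}$ in positions $(2,1)$ and $(1,2)$ are nonzero multiples of
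\[
C^{(0)}_{12}C^{(1)}_{22}-C^{(0)}_{22}C^{(1)}_{12}\qquad\text{and}\qquad C^{(0)}_{12}C^{(1)}_{11}-C^{(0)}_{11}C^{(1)}_{12}.
\]
This gives the table.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t5}}]
The marginal model $R_{11}^{(0)}$ is elliptic, with local spectrum $F_{11}$. Part (i) is Theorem~\ref{t1} with $B_{i1}=F_{i1}/F_{11}$. Note that a nonzero constant ratio forces $\nu_i=\nu_1$, by homogeneity.

For (ii), take $B=(b,0,\dots,0)^\top$, which is admissible for every pattern. The squared norm in \eqref{gamma} is
\[
1-2b+b^2F_{11}(F^{-1})_{11}\le1-2b+\frac{b^2}{1-\varrho(x)^2}.
\]
The choice $b=1-\varrho(x)^2$ gives $\gamma(x)\le\varrho(x)$, and Theorem~\ref{t3}(i) applies.

Finally, consider a separable bivariate model with correlation coefficient $\rho$, so that $\varrho^2=\rho^2$. Then $Z_1=\beta Z_2+Z'$ for a constant $\beta$, where $Z'$ is uncorrelated with $Z_2$ and has covariance $(1-\rho^2)R_{11}$. Take $x\notin S_1$ and $S_2=S_1\cup\{x\}$. Cokriging then reduces to kriging of $Z'$ from $S_1$, and $1+\ell(x;S)=1/(1-\rho^2)$ exactly.
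\end{proof}

\end{document}
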